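\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\sA}{\mathsf A}
\newcommand{\sH}{\mathsf H}
\newcommand{\sE}{\mathsf E}
\newcommand{\sJ}{\mathsf J}

\title[Yang--Mills heat flow in Lipschitz domains]{The Yang--Mills heat flow in Lipschitz domains and for measurable metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Yang--Mills heat flow, Lipschitz domains, measurable coefficients, critical spaces}

\begin{document}

\begin{abstract}
We study the Yang--Mills heat flow on compact three-manifolds with a bounded measurable metric, a setting which includes all bounded Lipschitz domains in $\R^3$. By means of a covariant splitting of the magnetic field, we prove global well-posedness for arbitrarily large initial data in the critical space $H^{1/2}$. The estimates depend on the metric only through its ellipticity constant, and we show that estimates of this kind fail in dimension four. Earlier results require a smooth metric and a smooth or convex boundary.
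\end{abstract}

\maketitle

\section{Introduction}

This article develops a global well-posedness theory for the Yang--Mills heat flow on a bounded Lipschitz domain in $\R^3$ and, more generally, on a compact three-manifold $M$ whose Riemannian metric $g$ is only measurable and uniformly elliptic. The flow is the gradient flow of the energy $\cE(A)=\frac12\int_M|F_A|^2$ and reads
\begin{equation}\label{YM}
\left\{\begin{aligned}
\partial_tA&=-d_A^*F_A &&\text{in }(0,\infty)\times M,\\
A(0)&=A_0 &&\text{in }M.
\end{aligned}\right.
\end{equation}
The connection $A$ is a one-form with values in the Lie algebra $\mathfrak g$ of a compact connected matrix group $G$. Its curvature is $F_A=dA+\frac12[A\wedge A]$, and $d_A^*$ is the formal adjoint of $d_A=d+[A\wedge\,\cdot\,]$. If $M$ has a boundary, we impose either the gauge invariant Neumann (or Marini) condition
\begin{equation}\tag{N}
(F_A)_{\mathrm{norm}}=0\quad\text{on }(0,\infty)\times\partial M
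\end{equation}
or the Dirichlet condition
\begin{equation}\tag{D}
A_{\mathrm{tan}}=0\quad\text{on }(0,\infty)\times\partial M.
\end{equation}

Following Donaldson's work on K\"ahler surfaces~\cite{Do}, R\aa de~\cite{Ra} proved global existence, uniqueness, and convergence for $W^{1,2}$ data on smooth closed three-manifolds. In dimension four, the local theory is due to Struwe~\cite{St} and global existence to Waldron~\cite{Wa}. Charalambous and Gross~\cite{CG} solved~\eqref{YM} for $W^{1,2}$ data on three-manifolds with smooth boundary, with the aim of attaching gauge invariant observables to bounded regions of space. Gross~\cite{Gr} then reached the critical space $H^{1/2}$ on $\R^3$ and on bounded convex sets. To our knowledge, well-posedness has remained open for non-convex Lipschitz domains and for discontinuous metrics.

The three-dimensional results rely on Sobolev regularity of the curvature. In~\cite{CG,Gr} it comes from a covariant Gaffney inequality, which bounds the full gradient of a form $\omega$ in terms of $d_A\omega$ and $d_A^*\omega$. This inequality is false in our setting, even for abelian $G$. In a Lipschitz domain one only gains half a derivative, see Costabel~\cite{Co}. For a measurable metric, the example of Meyers~\cite{Me} shows that a closed and coclosed form need not even belong to $L^3_{\mathrm{loc}}$. In particular, H\"older's and Sobolev's inequalities no longer control the term
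\[
\int_M\langle *F_A\wedge[a\wedge a]\rangle,\qquad a=\Gamma-A,
\]
which measures the lack of convexity of $\cE$ between two connections $A$ and $\Gamma$.

We therefore never estimate the gradient of the curvature. Instead, we write the magnetic field as
\[
*F_A=\beta+d_A\psi\quad\text{with }\beta,\psi\in L^\infty .
\]
In three dimensions such a splitting can be obtained from the De Giorgi--Nash theorem. All singularities created by the metric and by the boundary are contained in $d_A\psi$. This derivative can be moved onto $[a\wedge a]$, where the Bianchi identity turns it into the algebraic expression
\[
d_A[a\wedge a]=-2[a\wedge(F_\Gamma-F_A)].
\]
The troublesome term is then controlled by the $L^2$ norms of $a$ and $F_\Gamma-F_A$ alone.

Informally, the outcome is the following. By Theorem~\ref{main}, problem~\eqref{YM} has a unique global solution for every $A_0\in H^{1/2}$, and this solution depends continuously on $A_0$ and on $g$. For the latter, convergence of the metrics almost everywhere suffices. The exponent $1/2$ is critical for the scaling $A(t,x)\mapsto\lambda A(\lambda^2t,\lambda x)$. By Theorem~\ref{conv}, the solution converges to a Yang--Mills connection if $M$ is closed or (N) is imposed. Theorem~\ref{four} shows that the dimension matters: on $S^4$, energy can concentrate at a fixed finite time along a uniformly convergent sequence of smooth metrics.

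Section~\ref{pre} contains the notation and the linear estimates, and Section~\ref{res} the precise statements. The three theorems are proved in Sections~\ref{pf}, \ref{loj}, and~\ref{dim4}. Section~\ref{end} discusses their scope.

\section{Preliminaries}\label{pre}

Let $M$ be a compact, connected, oriented, smooth three-manifold, possibly with boundary, and fix a smooth metric $g_0$ on it. For $\Lambda\ge1$, let $\cM_\Lambda$ be the set of measurable metrics $g$ with $\Lambda^{-1}g_0\le g\le\Lambda g_0$. Mollifying in local $g_0$-orthonormal frames, one sees that each $g\in\cM_\Lambda$ is an almost everywhere limit of smooth elements of $\cM_\Lambda$. Up to the end of Section~\ref{pf}, constants depend only on $(M,g_0)$, $G$, and $\Lambda$.

Forms take values in $\mathfrak g$, which carries an $\mathrm{Ad}$-invariant inner product $\langle\cdot,\cdot\rangle$. We write $*$ for the Hodge star of $g$, put $(\omega,\eta)=\int_M\langle\omega\wedge*\eta\rangle$, and denote the associated norm by $\|\cdot\|$. These norms are uniformly equivalent for $g\in\cM_\Lambda$. If $A,\omega\in L^2$, then $F_A$ and $d_A\omega$ are distributions.

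Let $\cT$ be the space of smooth one-forms on $M$, which in case (D) are required to vanish near $\partial M$. Closed manifolds are included in case (N). The space $\cA$ of \emph{finite energy connections} consists of all $A\in L^2$ for which there are $A_j\in\cT$ with $A_j\to A$ and $F_{A_j}\to F_A$ in $L^2$. It is closed under this kind of convergence. Let $V$ be the space of one-forms of class $W^{1,2}$, with vanishing tangential trace in case (D). Local translation and mollification approximate $A\in V$ by $A_j\in\cT$ with $A_j\to A$ in $L^4$ and $dA_j\to dA$ in $L^2$. Hence $V\subset\cA$.

For $A\in\cA$ and $E\in L^2$, we write $E=-d_A^*F_A$ if
\begin{equation}\label{weak}
(E,\varphi)+(F_A,d_A\varphi)=0\qquad(\varphi\in\cT).
\end{equation}
A \emph{strong solution} of~\eqref{YM} is a function $A\in C([0,\infty);L^2)$ with $A(0)=A_0$ and $A(t)\in\cA$ for $t>0$, such that
\[
A,\,F_A\in W^{1,2}_{\mathrm{loc}}((0,\infty);L^2)\quad\text{and}\quad A'(t)=-d_{A(t)}^*F_{A(t)}\ \text{ for almost every }t.
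\]

\begin{remark}\label{lip}
This framework covers every bounded Lipschitz domain $\Omega\subset\R^3$. There is a bi-Lipschitz map from the closure $M$ of a smooth domain onto $\overline\Omega$, see~\cite[Thm.~5.1 and Rem.~5.3]{BZ}, and it pulls the Euclidean metric back to an element of some $\cM_\Lambda$. The pull-back commutes with $d$ and preserves $(\cdot,\cdot)$. In either direction it sends a test form to a bounded form with bounded exterior derivative, compactly supported in case (D). Such a form is an almost everywhere limit of uniformly bounded test forms whose exterior derivatives converge in $L^2$. Thus $\cA$, the identity~\eqref{weak}, and strong solutions on $\Omega$ correspond to those on $M$.
\end{remark}

From the smooth theory we only use the following qualitative statement.

\begin{proposition}[see {\cite[Sec.~2.1]{CG}} and, for closed $M$, \cite{Ra}]\label{smooth}
Let $g$ be smooth and $A_0\in\cT$. Then there is $A\in C([0,\infty);V)$ with $A(0)=A_0$ which is differentiable in $L^2$ at every $t>0$ and satisfies there $F_{A(t)}\in W^{1,2}$, equation~\eqref{YM}, and the boundary condition. Moreover, $\|F_{A(t)}\|_{L^\infty}$ is locally bounded on $(0,\infty)$.
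\end{proposition}

Next, we remove the boundary by reflection. Fix finitely many oriented charts, defined on the ball $B_2\subset\R^3$ or on its upper half, such that the images of $B_1$ cover $M$. In a boundary chart, let $R(x)=(x_1,x_2,-x_3)$ and extend $g$ by $R^*g$. For a form $\omega$, let $\hat\omega$ be its extension by $R^*\omega$. Put $\sigma=\operatorname{sgn}x_3$ in case (D) and $\sigma=1$ in case (N). In an interior chart, put $\hat\omega=\omega$ and $\sigma=1$.

\begin{lemma}\label{refl}
Let $A\in\cA$. On compact subsets of $B_2$, the form $\hat A$ is an $L^2$ limit of smooth connections whose curvatures converge in $L^2$ to $\hat F_A$. Moreover,
\begin{equation}\label{bianchi}
\sigma\hat F_A=d(\sigma\hat A)+\tfrac12[\hat A\wedge\sigma\hat A],\qquad d_{\hat A}(\sigma\hat F_A)=0\qquad\text{in }B_2 .
\end{equation}
If $E=-d_A^*F_A$, then also $d_{\hat A}(*\sigma\hat F_A)=-*\sigma\hat E$ in $B_2$.
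\end{lemma}

\begin{proof}
For $A\in\cT$, the forms $\hat A$, $\sigma\hat A$, and $\sigma\hat F_A$ are piecewise smooth and their tangential parts do not jump across $\{x_3=0\}$. Their exterior derivatives may therefore be computed piecewise. This gives~\eqref{bianchi} and, after mollification, the first assertion. Both pass to the limit in $\cA$.

The last identity, tested with $\varphi\in C_c^\infty(B_2)$, is~\eqref{weak} for $\varphi+R^*\varphi$ in case (N) and for $\varphi^-=\varphi-R^*\varphi$ in case (D). The form $\varphi^-$ is allowed in~\eqref{weak}. Indeed, $dx_3\wedge\varphi^-=O(x_3)$, so cutting $\varphi^-$ off near $\{x_3=0\}$ gives test forms which, together with their exterior derivatives, converge boundedly almost everywhere.
\end{proof}

For $E,J\in L^2$ we write $d_AE=J$ if $d_{\hat A}(\sigma\hat E)=\sigma\hat J$ in every chart. Differentiating~\eqref{bianchi} in time, we find that a strong solution satisfies $d_AA'=(F_A)'$ for almost every $t$.

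\begin{lemma}\label{gauge}
There are $\eps_1,C>0$ with the following property. Let $A\in\cA$ and $E=-d_A^*F_A$. Let $B=B_r(x)$ be a ball in a chart with $|x|\le1$, $r\le\frac12$, and $r^{1/2}\|F_A\|\le\eps_1$. Then there is $u\in W^{1,2}(B;G)$ such that $\sA=u^{-1}\hat Au+u^{-1}du$ has vanishing Euclidean divergence and
\[
r^{-1}\|\sA\|_{L^2(B)}+\|\nabla\sA\|_{L^2(B)}\le C\|F_A\| .
\]
The one-forms $\sH=\sigma u^{-1}(*\hat F_A)u$ and $\sE=\sigma u^{-1}\hat Eu$ satisfy
\begin{equation}\label{maxwell}
*\sH=\sigma F_{\sA},\qquad d_{\sA}{*\sH}=0,\qquad d_{\sA}\sH=-*\sE,\qquad d_{\sA}{*\sE}=0 .
\end{equation}
If $d_AE=J$, then $d_{\sA}\sE=\sJ:=\sigma u^{-1}\hat Ju$.
\end{lemma}

\begin{proof}
For smooth connections, the existence of $u$ is Uhlenbeck's theorem~\cite[Thm.~1.3]{Uh}. Apply it to the approximations $A_j$ from Lemma~\ref{refl}. The identity $du_j=u_j\sA_j-A_ju_j$ bounds $u_j$ in $W^{1,2}$, and we obtain $u$ and $\sA$ as weak limits in $W^{1,2}$. Along a subsequence $u_j\to u$ almost everywhere, so $F_{\sA}=u^{-1}\hat F_Au$.

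The product rule gives $d_{\sA}(u^{-1}\omega u)=u^{-1}(d_{\hat A}\omega)u$ whenever $\omega$ and $d_{\hat A}\omega$ are in $L^2$. It remains to prove $d_{\sA}{*\sE}=0$. Since $\sA\in W^{1,2}$, we may test the third equation in~\eqref{maxwell} with $d_{\sA}\xi$, where $\xi\in C_c^\infty(B)$. The claim follows because $\langle\sH\wedge[F_{\sA},\xi]\rangle=0$ pointwise.
\end{proof}

The last tool is a covariant Morrey estimate. The use of the De Giorgi--Nash theorem for linear Maxwell systems with measurable coefficients is well established, see~\cite{Yi,KK,FFV}.

\begin{lemma}\label{morrey}
Let $g$ be a uniformly elliptic measurable metric on $B_1$. There are $\alpha\in(0,\frac12)$ and $\eps,C>0$, depending only on the ellipticity constant and $G$, such that the following holds. If $\|\sA\|_{L^3(B_1)}\le\eps$ and the one-form $\omega\in L^2$ satisfies $d_{\sA}{*\omega}=0$ and $d_{\sA}\omega\in L^2$, then
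\[
[\omega]_\alpha:=\sup_{x\in B_{3/4},\ \rho\le1/4}\rho^{-\frac12-\alpha}\|\omega\|_{L^2(B_\rho(x))}\le C\big(\|\omega\|_{L^2(B_1)}+\|d_{\sA}\omega\|_{L^2(B_1)}\big).
\]
\end{lemma}

\begin{proof}
Let $B=B_r(x)\subset B_1$ and $X=\eps\|\omega\|_{L^2(B)}+r\|d_{\sA}\omega\|_{L^2(B_1)}$. By the Sobolev--Poincar\'e inequality for forms~\cite{IL}, we can write $\omega=dp+\eta$ on $B$ with
\[
\|\eta\|_{L^2(B)}\le C\|d\omega\|_{L^{6/5}(B)}\le CX .
\]
Let $h$ solve $d{*dh}=0$ with $q:=p-h\in W^{1,2}_0(B)$. Since $(\omega,d_{\sA}q)=0$ on $B$, we have $\|dq\|^2=-(\omega,[\sA,q])-(\eta,dq)$. Sobolev's inequality then gives $\|\omega-dh\|_{L^2(B)}\le CX$.

Each component of $h$ solves a scalar uniformly elliptic equation. The De Giorgi--Nash theorem and Caccioppoli's inequality provide $\alpha_0\in(0,\frac12)$ with $\|dh\|_{L^2(B_\rho(x))}\le C(\rho/r)^{1/2+\alpha_0}\|dh\|_{L^2(B)}$ for $\rho\le r$. Therefore
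\[
\|\omega\|_{L^2(B_\rho(x))}\le C\big((\rho/r)^{\frac12+\alpha_0}+\eps\big)\|\omega\|_{L^2(B_r(x))}+Cr\|d_{\sA}\omega\|_{L^2(B_1)} .
\]
The iteration lemma~\cite[Ch.~III, Lem.~2.1]{Gi} yields the claim for $\alpha=\alpha_0/2$ and small $\eps$.
\end{proof}

We decrease $\eps_1$ so that Lemma~\ref{morrey} applies, after rescaling, to the connection $\sA$ of Lemma~\ref{gauge}. Taking $\omega=\sH$, we obtain for every $g_0$-ball $B_\rho(x)$ in $M$
\begin{equation}\label{FM}
\|F_A\|_{L^2(B_\rho(x))}\le C(\rho/r)^{\frac12+\alpha}\big(\|F_A\|+r\|d_A^*F_A\|\big),
\end{equation}
provided $r\le\frac12$ and $r^{1/2}\|F_A\|\le\eps_1$. For $\rho$ comparable to or larger than $r$ this is trivial.

\section{Main Results}\label{res}

\subsection{Three dimensions}
We measure the initial datum by the scale invariant quantity
\[
\kappa_T(A_0):=\sup_{0<t\le T}\ \inf_{\Gamma\in\cT}\Big(t^{\frac14}\|F_\Gamma\|_{L^2(g_0)}+t^{-\frac14}\|A_0-\Gamma\|_{L^2(g_0)}\Big),
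\]
which is modelled on the interpolation classes of convex gradient flows~\cite{Br}. The infimum does not change if $\cT$ is replaced by $\cA$.

\begin{theorem}\label{main}
There are $\eps_0,\delta_0,\alpha,C>0$, depending only on $(M,g_0)$, $G$, and $\Lambda$, such that the following holds for either boundary condition and every $g\in\cM_\Lambda$. Let $A_0\in L^2$ satisfy $\kappa_T(A_0)\le\kappa$ for some $0<T\le\frac14$ and $0<\kappa\le\eps_0$, and put $\tau=\min\{t,T\}$.
\begin{itemize}
\item[(a)] Problem~\eqref{YM} has a strong solution on $[0,\infty)$. For almost every $t>0$ it satisfies $\frac{d}{dt}\cE(A)=-\|A'\|^2$ and
\[
\tau^{\frac14}\|F_{A(t)}\|+\tau^{\frac34}\|A'(t)\|\le C\kappa<\delta_0 .
\]
For all $t,\rho>0$ and $x\in M$ one has
\[
\|F_{A(t)}\|_{L^2(B_\rho(x))}\le C\kappa\,\tau^{-\frac14}\big(\rho/\sqrt\tau\big)^{\frac12+\alpha}.
\]
\item[(b)] It is the only strong solution with $\limsup_{t\to0}t^{1/4}\|F_{A(t)}\|<\delta_0$.
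\item[(c)] If also $\kappa_T(\tilde A_0)\le\kappa$ and $D=\|A_0-\tilde A_0\|$, then
\[
\|A(t)-\tilde A(t)\|\le Ce^{Ct/T}\big(D+T^{\frac18}D^{\frac12}\big)\qquad(t\ge0).
\]
\item[(d)] If $g_n\in\cM_\Lambda$ and $g_n\to g$ almost everywhere, then the corresponding solutions with datum $A_0$ satisfy $A_n\to A$ in $L^2$, locally uniformly on $[0,\infty)$, and $F_{A_n}\to F_A$ in $L^2$, locally uniformly on $(0,\infty)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{data}
The hypothesis holds, without any smallness, for all data of finite energy and for all data in $H^{1/2}$. For $A_0\in\cA$ one has $\kappa_T(A_0)\le CT^{1/4}\|F_{A_0}\|$. Next, let $L\ge1$ be the self-adjoint operator associated with the $W^{1,2}(g_0)$ inner product on $V$, and put $H^{1/2}:=\operatorname{dom}(L^{1/4})=[L^2,V]_{1/2}$. In case (N) this is the usual Sobolev space. For $A_0\in H^{1/2}$ and $\Gamma=e^{-tL}A_0$, the spectral theorem gives
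\[
\|A_0-\Gamma\|=o(t^{\frac14}),\qquad\|L^{\frac12}\Gamma\|=o(t^{-\frac14}),\qquad\|L^{\frac38}\Gamma\|=o(t^{-\frac18})\qquad(t\to0).
\]
Since $\operatorname{dom}(L^{3/8})\subset[L^2,L^6]_{3/4}=L^4$, it follows that $\kappa_T(A_0)\to0$ as $T\to0$. The same choice of $\Gamma$ covers small data in the larger Besov space $(L^2,V)_{1/2,\infty}$. The argument also works directly on a Lipschitz domain, where the theorem applies by Remark~\ref{lip}.
\end{remark}

\begin{theorem}\label{conv}
In case \textup{(N)}, and in particular on closed manifolds, the solution from Theorem~\ref{main} converges. That is, there is $A_\infty\in\cA$ with $d_{A_\infty}^*F_{A_\infty}=0$ such that $A(t)\to A_\infty$ and $F_{A(t)}\to F_{A_\infty}$ in $L^2$ as $t\to\infty$.
\end{theorem}

\subsection{Four dimensions}
For a smooth metric on a closed four-manifold, smooth solutions of~\eqref{YM} exist for all times~\cite[Cor.~1.2]{Wa}. However, neither the Morrey estimate in (a) nor assertion (d) has an analogue there.

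\begin{theorem}\label{four}
Let $g_0$ be the round metric on $S^4$, let $G=SU(2)$, and let $\Lambda>1$. There are smooth metrics $g_n$ with $\Lambda^{-1}g_0\le g_n\le\Lambda g_0$ which converge uniformly, a smooth connection $A_0$, a point $x$, and a time $t_*<\infty$ such that the smooth solutions $A_n$ of~\eqref{YM} for the metrics $g_n$ satisfy
\[
\liminf_{n\to\infty}\int_{B_{1/n}(x)}|F_{A_n(t_*)}|^2>0 .
\]
\end{theorem}

\section{Proof of Theorem~\ref{main}}\label{pf}

We first prove a convexity inequality for $\cE$. It yields estimates for all strong solutions, and with them uniqueness. Existence then follows by approximating the metric and the datum.

\subsection{A convexity inequality}
A \emph{splitting} for $A\in\cA$ is a representation $*F_A=\beta+d_A\psi$ with $\beta\in L^\infty$ and $\psi\in W^{1,2}\cap L^\infty$, where $\psi$ has vanishing trace on $\partial M$ in case (N). Inequalities of the following type are the basis of the abstract theory of non-convex gradient flows in~\cite{DMT}.

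\begin{proposition}\label{key}
Let $A\in\cA$ have a splitting and let $E=-d_A^*F_A$. Then, for every $\Gamma\in\cA$,
\begin{multline*}
\big|(F_A,F_\Gamma-F_A)+(E,\Gamma-A)\big|\\
\le\tfrac14\|F_\Gamma-F_A\|^2+C\big(\|\beta\|_{L^\infty}+\|\psi\|_{L^\infty}^2\big)\|\Gamma-A\|^2 .
\end{multline*}
\end{proposition}

\begin{proof}
Put $a=\Gamma-A$. By Young's inequality it suffices to show that
\begin{multline}\label{id}
(F_A,F_\Gamma-F_A)+(E,a)\\
=\tfrac12\int_M\langle\beta\wedge[a\wedge a]\rangle+\int_M\langle\psi,[a\wedge(F_\Gamma-F_A)]\rangle .
\end{multline}
Choose $A_j,\Gamma_j\in\cT$ as in the definition of $\cA$. Since $\psi$ is bounded, $d_{A_j}\psi\to d_A\psi$ and $d_{\Gamma_j}\psi\to d_\Gamma\psi$ in $L^2$. We apply Stokes' theorem with the smooth connections and let $j\to\infty$. There are no boundary terms, because either $\psi$ or the test forms vanish on $\partial M$. The identities $d_{A_j}F_{A_j}=0$ and $d_{A_j}d_{A_j}\varphi=[F_{A_j}\wedge\varphi]$ thus give
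\begin{gather}
\int_M\langle d_A\psi\wedge F_A\rangle=\int_M\langle d_\Gamma\psi\wedge F_\Gamma\rangle=0,\label{s1}\\
\int_M\langle d_A\psi\wedge d_A\varphi\rangle=\int_M\langle\psi,[\varphi\wedge F_A]\rangle\qquad(\varphi\in\cT).\label{s2}
\end{gather}
From~\eqref{s1} and $d_A\psi=d_\Gamma\psi-[a,\psi]$ we get
\begin{equation}\label{s3}
(F_A,F_\Gamma-F_A)=\int_M\langle\beta\wedge(F_\Gamma-F_A)\rangle+\int_M\langle\psi,[a\wedge F_\Gamma]\rangle .
\end{equation}
Now use~\eqref{weak} and~\eqref{s2} with $\varphi=a_j:=\Gamma_j-A_j$. We have
\begin{align*}
d_Aa_j&=F_{\Gamma_j}-F_{A_j}-\tfrac12[a_j\wedge a_j]+[(A-A_j)\wedge a_j]\\
&\longrightarrow F_\Gamma-F_A-\tfrac12[a\wedge a]\quad\text{in }L^1,
\end{align*}
and hence
\[
-(E,a)=\int_M\big\langle\beta\wedge\big(F_\Gamma-F_A-\tfrac12[a\wedge a]\big)\big\rangle+\int_M\langle\psi,[a\wedge F_A]\rangle .
\]
Subtracting this from~\eqref{s3} gives~\eqref{id}.
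\end{proof}

\subsection{Construction of the splitting}

\begin{proposition}\label{split}
Let $A\in\cA$, $E=-d_A^*F_A$, and $d_AE=J$, with $E,J\in L^2$. If $r\le\frac12$ and $r^{1/2}\|F_A\|\le\eps_1$, then $A$ has a splitting with $\|\beta\|_{L^\infty}+\|\psi\|_{L^\infty}^2\le C\ell_r$, where
\[
\ell_r:=r^{-\frac32}\|F_A\|+r^{-\frac12}\|E\|+\|E\|^{\frac43}+r^{\frac12}\|J\| .
\]
\end{proposition}

\begin{proof}
We may assume that $r^{3/2}\|E\|\le\eps_1$. Otherwise we replace $r$ by the smaller radius $r'=(\eps_1/\|E\|)^{2/3}$, for which $\ell_{r'}\le C\|E\|^{4/3}+r^{1/2}\|J\|\le C\ell_r$. Put
\[
m=r^{\frac12}\|F_A\|+r^{\frac32}\|E\|\le2\eps_1,\qquad k=r^{\frac52}\|J\| .
\]

\emph{Step 1: a bounded gauge.} Take a ball $B_r(x)$ as in Lemma~\ref{gauge} and rescale it to $B_1$, multiplying the components of $\sA,\sH,\sE,\sJ$ by $r,r^2,r^3,r^4$, respectively. This preserves the equations, and Lemmas~\ref{gauge} and~\ref{morrey} give
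\[
\|\sA\|_{W^{1,2}(B_1)}+[\sH]_\alpha\le Cm,\qquad[\sE]_\alpha\le C(m+k).
\]
For $y\in B_{3/4}$, let $If(y)=\int_{B_{3/4}}|y-z|^{-2}|f(z)|\,dz$. A dyadic decomposition shows that $If\le C[f]_\alpha$. By Young's inequality, $I$ maps $L^3$ to $L^8$ and $L^4$ to $L^\infty$. If $\mathcal N$ is the Newtonian potential and $d^\dagger$ the Euclidean codifferential, every compactly supported one-form satisfies
\begin{equation}\label{hodge}
\omega=d\,d^\dagger\mathcal N\omega+d^\dagger\mathcal N d\omega=d\,\mathcal Nd^\dagger\omega+d^\dagger\mathcal Nd\omega .
\end{equation}
We apply this to $\chi\sA$ with a cut-off function $\chi\in C_c^\infty(B_{3/4})$. Since $d^\dagger\sA=0$ and $|F_{\sA}|\le C|\sH|$,
\[
|\chi\sA|\le C\,I\sH+C_\chi\, I\big(1_{\operatorname{supp}\chi}(|\sA|+|\sA|^2)\big).
\]
Starting from $\|\sA\|_{L^6(B_1)}\le Cm$ and using this inequality twice, we find first $\|\sA\|_{L^8(B_{0.7})}\le Cm$ and then $\|\sA\|_{L^\infty(B_{0.6})}\le Cm$.

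\emph{Step 2: the local splitting.} Let $\chi\in C_c^\infty(B_{0.6})$ equal one on $B_{1/2}$, and put
\[
\psi=d^\dagger\mathcal N(\chi\sH),\qquad\beta=d^\dagger\mathcal Nd(\chi\sH)-[\sA,\psi].
\]
Then $\psi\in W^{1,2}$, and $\sH=\beta+d_{\sA}\psi$ on $B_{1/2}$ by~\eqref{hodge}. Since $d\sH=-*\sE-[\sA\wedge\sH]$, we have on $B_{1/2}$
\[
|\psi|\le C\,I\sH\le Cm,\qquad|\beta|\le C\,I\sE+C(1+m)\,I\sH+Cm^2\le C(m+k).
\]
We undo the scaling and conjugate by $u$. This gives $*\sigma\hat F_A=\beta_x+d_{\hat A}\psi_x$ on $B_{r/2}(x)$, with $\psi_x\in W^{1,2}$ and
\begin{equation}\label{loc}
|\psi_x|\le Cr^{-1}m,\qquad|\beta_x|\le Cr^{-2}(m+k).
\end{equation}

\emph{Step 3: patching.} Take a partition of unity $(\chi_i)$ on $\overline{B_1}$, subordinate to balls $B_{r/2}(x_i)$ of bounded overlap, with $|d\chi_i|\le C/r$. Then
\[
\psi=\sum_i\chi_i\psi_{x_i},\qquad\beta=\sum_i(\chi_i\beta_{x_i}-\psi_{x_i}\,d\chi_i)
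\]
represent $*\sigma\hat F_A$ on $B_1$ and still satisfy~\eqref{loc}. In a boundary chart in case (N), the connection $\hat A$ is even under $R^*$ and $*\hat F_A$ is odd, because $R$ reverses the orientation. There we replace $\beta$ and $\psi$ by their odd parts, so that $\psi$ vanishes on $\{x_3=0\}$. Finally, we patch the finitely many charts by the same formula. The result is a splitting with
\[
\|\beta\|_{L^\infty}+\|\psi\|_{L^\infty}^2\le Cr^{-2}(m+k)\le C\ell_r .\qedhere
\]
\end{proof}

\subsection{Estimates for strong solutions}
For a strong solution we write $F=F_A$, $E=A'$, and $J=F'$. Let $\ell(t)$ be the infimum of $\ell_r(t)$ over all $r\le\frac12$ with $r^{1/2}\|F(t)\|\le\eps_1$. It suffices to use rational $r$, so $\ell$ is measurable. It is locally integrable on $(0,\infty)$, since $\|F\|$ is locally bounded there.

\begin{lemma}\label{basic}
Let $A$ and $\tilde A$ be strong solutions and let $\Gamma\in\cA$. For almost every $t$,
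\begin{align}
\tfrac{d}{dt}\|F\|^2&=-2\|E\|^2,\label{en}\\
\tfrac{d}{dt}\|A-\tilde A\|^2+\|F-\tilde F\|^2&\le C(\ell+\tilde\ell)\|A-\tilde A\|^2,\label{diff}\\
\tfrac{d}{dt}\|A-\Gamma\|^2+\|F\|^2&\le\|F_\Gamma\|^2+C\ell\|A-\Gamma\|^2.\label{evi}
\end{align}
\end{lemma}

\begin{proof}
By Propositions~\ref{key} and~\ref{split}, for almost every $t$ and all $\Gamma\in\cA$,
\begin{equation}\label{sub}
\big|(F,F_\Gamma-F)+(E,\Gamma-A)\big|\le\tfrac14\|F_\Gamma-F\|^2+C\ell\|\Gamma-A\|^2 .
\end{equation}
For~\eqref{en}, take $\Gamma=A(t+h)$, divide by $h$, and let $h\to0$. For~\eqref{diff}, take $\Gamma=\tilde A(t)$, exchange the roles of the two solutions, and add. For~\eqref{evi}, use $2(F,F_\Gamma-F)+\frac12\|F_\Gamma-F\|^2\le\|F_\Gamma\|^2-\|F\|^2$.
\end{proof}

The weight $\ell$ contains $\|J\|$, which is not controlled by the energy. The next lemma closes this loop.

\begin{lemma}\label{smoothing}
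There is $\delta_0>0$ such that every strong solution with
\begin{equation}\label{small}
\sup_{0<t\le T}t^{\frac14}\|F(t)\|\le\delta,\qquad 0<\delta\le\delta_0,\quad T\le\tfrac14,
\end{equation}
satisfies, with $\tau=\min\{t,T\}$,
\[
\|E(t)\|\le C\delta\tau^{-\frac34}\ \text{ a.e.},\qquad\int_{t-\tau/4}^t\|J\|^2\le C\delta^2\tau^{-\frac32},\qquad\int_{t-\tau/4}^t\ell\le C\delta .
\]
In particular, for $0<s\le t\le T$,
\begin{equation}\label{log}
\|A(t)-A(0)\|\le C\delta t^{\frac14},\qquad\int_s^t\ell\le C\delta\big(1+\log(t/s)\big).
\end{equation}
The constant $C$ is unchanged if $\delta_0$ is decreased.
\end{lemma}

\begin{proof}
Apply~\eqref{diff} and Gronwall's lemma to $\tilde A=A(\cdot+h)$, divide by $h^2$, and let $h\to0$. If $A$ is differentiable at $s$ and at $t>s$, this gives
\begin{equation}\label{dq}
\|E(t)\|^2+\int_s^t\|J\|^2\le\|E(s)\|^2\exp\Big(C\int_s^t\ell\Big).
\end{equation}
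Fix $t_1>0$ and put $r^2=\frac12\min\{t_1,T\}$. By~\eqref{en} and~\eqref{small}, on $[t_1-r^2,t_1]$ we have $r^{1/2}\|F\|\le\delta$ and $\int\|E\|^2\le\delta^2/(2r)$. The first half of this interval therefore contains a point $s$ of differentiability with $r^3\|E(s)\|^2\le\delta^2$.

Put $z(t)^2=r^3\int_s^t\|J\|^2$ for $s\le t\le t_1$. If $\delta_0\le\min\{\eps_1,1\}$, then $\ell\le\ell_r$ on $[s,t_1]$. H\"older's inequality, applied to the four terms of $\ell_r$, gives
\[
\int_s^t\ell\le\delta+\delta+\delta^{\frac43}+z(t)\le3\delta+z(t).
\]
Hence, by~\eqref{dq},
\[
r^3\|E(t)\|^2+z(t)^2\le\delta^2\exp\big(C(3\delta+z(t))\big).
\]
Choose $\delta_0$ with $\exp(5C\delta_0)<4$. The function $z$ is continuous and vanishes at $s$, so it cannot reach the value $2\delta$. This proves the three estimates at $t_1$. Integration and summation over geometric intervals give~\eqref{log}.
\end{proof}

\subsection{Uniqueness and dependence on the data}\label{uniq}
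Let $A$ and $\tilde A$ be strong solutions satisfying~\eqref{small}, and put $D=\|A(0)-\tilde A(0)\|$. After decreasing $\delta_0$, estimates~\eqref{diff} and~\eqref{log} give
\[
\|A(t)-\tilde A(t)\|\le C(t/s)^{\frac18}\big(D+s^{\frac14}\big)\qquad(0<s\le t\le T).
\]
If $D=0$, let $s\to0$. Otherwise take $s=\min\{D^4,t\}$. In both cases $\|A(t)-\tilde A(t)\|\le C(D+T^{1/8}D^{1/2})$ on $[0,T]$. For $t\ge T$, Lemma~\ref{smoothing} gives $\int_T^t(\ell+\tilde\ell)\le Ct/T$, and we use~\eqref{diff} once more. This proves (b), on choosing $T$ small enough for the two solutions at hand. It also shows that (c) follows from (a).

\subsection{Critical initial data}

\begin{lemma}\label{crit}
After decreasing $\delta_0$, there is $C_1$ with the following property. Let $A$ be a strong solution for which $\|F\|$ is bounded near $t=0$. If $\kappa_T(A(0))\le\kappa$, where $T\le\frac14$ and $2C_1\kappa<\delta_0$, then $t^{1/4}\|F(t)\|\le2C_1\kappa$ on $(0,T]$.
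\end{lemma}

\begin{proof}
The function $N(t)=\sup_{s\le t}s^{1/4}\|F(s)\|$ is continuous and tends to zero as $t\to0$. It is therefore enough to show that $N(t)\le\delta_0$ implies $N(t)\le2C_1\kappa$ for $t\le T$.

Let $s\le t$, $\Gamma\in\cT$, and $\theta\in(0,\frac12]$. If $\delta_0$ is small in terms of $\theta$, then by~\eqref{log} the Gronwall factor for~\eqref{evi} on $[\theta s,s]$ is at most $2$. Since $\|F\|$ is non-increasing,
\[
\frac s2\|F(s)\|^2\le\int_{\theta s}^s\|F\|^2\le2\big(\|A(\theta s)-\Gamma\|^2+s\|F_\Gamma\|^2\big).
\]
By~\eqref{log} we also have $\|A(\theta s)-A(0)\|\le CN(t)(\theta s)^{1/4}$. Taking the infimum over $\Gamma$ and the supremum over $s$, we arrive at
\[
N(t)\le C_1\theta^{\frac14}N(t)+C_1\kappa,
\]
with $C_1$ independent of $\theta$ and $\delta_0$. We choose first $\theta$ with $C_1\theta^{1/4}\le\frac12$, and then $\delta_0$.
\end{proof}

\subsection{Existence and dependence on the metric}
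In this subsection, $g_n\in\cM_\Lambda$ and $g_n\to g$ almost everywhere.

\begin{lemma}\label{compact}
Fix $K>0$. Consider all $A\in\cA$ such that $E=-d_A^*F_A$ holds for one of the metrics $g_n$ and $\|A\|+\|F_A\|+\|E\|\le K$. Their curvatures form a relatively compact subset of $L^2$. So do those $E$ for which, in addition, $d_AE=J$ with $\|J\|\le K$.
\end{lemma}

\begin{proof}
Take a sequence of such connections. After passing to a subsequence, the associated Hodge stars $*_j$ converge almost everywhere to some $*_\infty$. It suffices to argue on one ball $B$ from Lemma~\ref{gauge}, whose radius depends only on $K$. The gauge transformations $u_j$ are bounded in $W^{1,2}(B)$, so we may assume that they converge almost everywhere.

Let $\omega_j$ be $\sH_j$ for the first assertion and $\sE_j$ for the second, and assume $\omega_j\rightharpoonup\omega$ in $L^2$. Then $*_j\omega_j\rightharpoonup*_\infty\omega$. The connections $\sA_j$ are bounded in $L^6$. By Lemma~\ref{gauge}, the forms $d\omega_j$ and $d{*_j\omega_j}$ are thus bounded in $L^{3/2}(B)$, which embeds compactly into $W^{-1,2}(B)$. The div-curl lemma gives
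\[
\int\chi\,\langle(\omega_j-\omega)\wedge*_j(\omega_j-\omega)\rangle\to0\qquad(\chi\in C_c^\infty(B)).
\]
Hence $\omega_j$, and with it $u_j\omega_ju_j^{-1}$, converges in $L^2_{\mathrm{loc}}(B)$.
\end{proof}

\begin{lemma}\label{limit}
Let $A_n$ be strong solutions for $g_n$ which satisfy~\eqref{small} with the same $\delta$ and $T$, and let $A_n(0)\to A_0$ in $L^2$. Then a subsequence converges, in the sense of Theorem~\ref{main}\,\textup{(d)}, to a strong solution for $g$ with datum $A_0$ which satisfies~\eqref{small}.
\end{lemma}

\begin{proof}
Fix $0<s<t_1<\infty$. By Lemma~\ref{smoothing}, the functions $A_n$ and $F_n$ are bounded in $W^{1,2}(s,t_1;L^2)$, the $E_n$ are bounded in $L^\infty(s,t_1;L^2)$, and the $A_n$ are equicontinuous on $[0,t_1]$. By Lemma~\ref{compact} and continuity, all $F_n(t)$ with $t\in[s,t_1]$ lie in one compact set.

For $t\in[s,t_1]$ and $K>0$, write
\[
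A_n(t)=A_n(0)+\int_s^t1_{\{\|J_n\|\le K\}}E_n+\Big(A_n(s)-A_n(0)+\int_s^t1_{\{\|J_n\|>K\}}E_n\Big).
\]
The first two terms range over a relatively compact set, by Lemma~\ref{compact} and because closed convex hulls of compact sets are compact. By~\eqref{log} and Chebyshev's inequality, the bracket is uniformly small if first $s$ is small and then $K$ is large. Hence $\{A_n(t)\}_n$ is relatively compact for each $t$.

The Arzel\`a--Ascoli theorem now gives the asserted convergence along a subsequence. In particular, $A(t)\in\cA$ for $t>0$, and $E_n\rightharpoonup A'$ in $L^2_{\mathrm{loc}}((0,\infty);L^2)$. We can thus pass to the limit in~\eqref{weak}, integrated against a test function in time. Using a countable $C^1$-dense subset of $\cT$, we obtain~\eqref{weak} for almost every $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\eps_0$ with $6C_1\eps_0<\delta_0$. Choose $t_n\to0$ and $\Gamma_n\in\cT$ with
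\[
t_n^{\frac14}\|F_{\Gamma_n}\|_{L^2(g_0)}+t_n^{-\frac14}\|A_0-\Gamma_n\|_{L^2(g_0)}\le2\kappa .
\]
Then $\Gamma_n\to A_0$ in $L^2$. Moreover, $\kappa_T(\Gamma_n)\le3\kappa$. Indeed, for $t\le t_n$ we may use $\Gamma_n$ itself as a competitor, and for $t\ge t_n$ the competitors for $A_0$.

Choose smooth $g_n\in\cM_\Lambda$ with $g_n\to g$ almost everywhere, and let $A_n$ be the solution from Proposition~\ref{smooth} with datum $\Gamma_n$. It is a strong solution in our sense. To see this, apply Proposition~\ref{key} with $\beta=*F_n$ and $\psi=0$. On a compact interval $[s,t_1]\subset(0,\infty)$, the differentiable function $y=\|A_n(\cdot+h)-A_n\|^2$ then satisfies
\[
y'+\|F_n(\cdot+h)-F_n\|^2\le K_ny
\]
everywhere, with $K_n$ independent of $h\in(0,1)$. Since $y(s)=O(h^2)$, the difference quotients of $A_n$ and $F_n$ are bounded in $L^2(s,t_1;L^2)$, as required.

By Lemma~\ref{crit}, the $A_n$ satisfy~\eqref{small} with $\delta=6C_1\kappa$. Lemma~\ref{limit} produces a strong solution for $g$ with the same bound. The estimates in (a) follow from~\eqref{en}, Lemma~\ref{smoothing}, and~\eqref{FM} with $r=\sqrt\tau$, after a final reduction of $\eps_0$. Assertions (b) and (c) were proved in Subsection~\ref{uniq}. Assertion (d) follows from (a), Lemma~\ref{limit}, and uniqueness.
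\end{proof}

\section{A gradient inequality and the proof of Theorem~\ref{conv}}\label{loj}

As in~\cite{Ra}, we use Simon's method~\cite{Si}. The gauge is fixed with respect to the smooth metric $g_0$, so that $g$ enters only as a bounded coefficient in the energy. Throughout this section we are in case (N).

We need two results from~\cite[Thms.~A and~F]{We}. First, a sequence of $W^{1,2}$ connections of bounded energy has a subsequence which converges weakly in $W^{1,2}$ after gauge transformations of class $W^{2,2}$. Second, if $A_k\rightharpoonup A_*$ in $W^{1,2}$, then for large $k$ further such transformations achieve that $a_k=A_k-A_*$ lies in
\[
S=\{a\in W^{1,2}: d_{A_*}^*a=0\text{ and }a_{\mathrm{norm}}=0\text{ with respect to }g_0\},
\]
remains bounded in $W^{1,2}$, and tends to zero in $L^4$.

We also need the \L ojasiewicz--Simon inequality~\cite[Thm.~1]{FM}. Let $e$ be a real analytic function on a Hilbert space $S$ such that $e'(0)=0$ and $e''(0):S\to S^*$ is Fredholm of index zero. Then there is $\theta\in[\frac12,1)$ such that $|e(a)-e(0)|^\theta\le C\|e'(a)\|_{S^*}$ near $0$.

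\begin{proposition}\label{LS}
Let $e_\infty\ge0$. There are $\theta\in[\frac12,1)$ and $c>0$ such that
\[
\|d_A^*F_A\|\ge c\,|\cE(A)-e_\infty|^\theta
\]
for all $A\in\cA$ with $d_A^*F_A\in L^2$ and $|\cE(A)-e_\infty|\le c$.
\end{proposition}

\begin{proof}
Otherwise there are $A_k\in\cA$ with $\cE(A_k)\to e_\infty$ and
\begin{equation}\label{contra}
\|d_{A_k}^*F_{A_k}\|<\tfrac1k|\cE(A_k)-e_\infty|^{1-\frac1k}.
\end{equation}
Apply the first result above to smooth approximations of $A_k$, and pass to the limit as in Lemma~\ref{gauge}. This shows that some $u_k\in W^{1,2}(M;G)$ transforms $A_k$ into a $W^{1,2}$ connection. By approximation,~\eqref{weak} holds for all $\varphi\in W^{1,2}\cap L^\infty$, and this class is invariant under conjugation by $u_k$. Both sides of~\eqref{contra} are therefore unchanged. We may thus assume that $A_k=A_*+a_k$, where $a_k\rightharpoonup0$ in $S$ and $a_k\to0$ in $L^4$.

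The function $e(a)=\cE(A_*+a)$ is a continuous polynomial on $S$, and $e'(a)b=(F_{A_*+a},d_{A_*+a}b)$. Hence $\|e'(a_k)\|_{S^*}\le C\|d_{A_k}^*F_{A_k}\|\to0$. Since $F_{A_k}=F_{A_*}+da_k+o(1)$ in $L^2$, it follows that $e'(0)=0$ and
\[
\|da_k\|^2=e'(a_k)a_k+o(1)\to0 .
\]
Gaffney's inequality for the smooth metric $g_0$ gives $\|a\|_{W^{1,2}}\le C(\|da\|+\|a\|_{L^4})$ on $S$. So $a_k\to0$ in $S$, and $e(0)=e_\infty$. The same inequality shows that
\[
e''(0)(a,a)=\|d_{A_*}a\|^2+(F_{A_*},[a\wedge a])\ge c\|a\|_{W^{1,2}}^2-C\|a\|^2 .
\]
Thus $e''(0)$ is Fredholm of index zero, and the \L ojasiewicz--Simon inequality contradicts~\eqref{contra} for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
Let $e_\infty=\lim_{t\to\infty}\cE(A(t))$. If this value is attained, the solution is eventually constant by~\eqref{en}. Otherwise~\eqref{en} and Proposition~\ref{LS} give
\[
-\tfrac{d}{dt}\big(\cE(A)-e_\infty\big)^{1-\theta}\ge c(1-\theta)\|E\|
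\]
for almost all large $t$. Hence $\|E\|$ is integrable at infinity, and $A(t)$ has a limit $A_\infty$ in $L^2$. The quantities $\|A\|$, $\|F\|$, and $\|E\|$ are bounded on $[1,\infty)$. By Lemma~\ref{compact}, $F(t)\to F_{A_\infty}$ in $L^2$, so that $A_\infty\in\cA$. Finally, we pass to the limit in~\eqref{weak} along times at which $\|E\|\to0$.
\end{proof}

\section{Proof of Theorem~\ref{four}}\label{dim4}

We use the equivariant reduction of~\cite{SST} and a collapsing subsolution in the spirit of Chang, Ding, and Ye~\cite{CDY}. For smooth metrics the reduced equation only just avoids blow-up, see~\cite{SST,GS}. We show that a logarithmic modulus of continuity is enough to change this.

\subsection{The metrics}
Write $g_0=dr^2+\sin^2r\,g_{S^3}$ in polar coordinates around $x$. Let $\gamma\ge0$ be smooth on $(0,\pi]$, equal to $1/\log(1/r)$ near $0$, and zero on $[1,\pi]$. We choose it so small that $\gamma\le\frac12$ and $(1-\gamma)^{-2}\le\Lambda$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, zero near $0$, and one on $[1,\infty)$. The metrics
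\[
g_n=dr^2+f_n^2\,g_{S^3},\qquad f_n(r)=\frac{\sin r}{1-\chi(nr)\gamma(r)},
\]
are smooth, obey the required bounds, and converge uniformly.

Put $s=\int_{\pi/2}^r f_n^{-1}$. On $\{r\ge1/n\}$ this coordinate does not depend on $n$. Let $s_n\to-\infty$ be its value at $r=1/n$. For $r\le\pi/2$,
\begin{align*}
e^s&=\tan(r/2)\exp\Big(\int_r^{\pi/2}\frac{\chi(n\rho)\gamma(\rho)}{\sin\rho}\,d\rho\Big)\\
&\ge c\,r\big(1+|\log\max\{r,1/n\}|\big).
\end{align*}
Since also $|s|\le C(1+|\log r|)$, we obtain, with $C$ independent of $n$,
\begin{equation}\label{f}
f_n^2\le\frac{Ce^{2s}}{1+\min\{s^2,s_n^2\}}\qquad(s\le0).
\end{equation}

\subsection{The reduced equation}
Let $\vartheta$ be the Maurer--Cartan form of $S^3=SU(2)$. The connections $A=\frac12(1+v(s))\vartheta$ are exactly those which are invariant under the maps $q\mapsto aqb^{-1}$ of $S^3$, combined with conjugation by $b$. Smooth solutions are unique, so the flow preserves this form. Up to a common constant factor,
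\[
\int|F_A|^2=\int\big(v_s^2+(1-v^2)^2\big)\,ds,\qquad\int|\partial_tA|^2=\int f_n^2v_t^2\,ds .
\]
Hence~\eqref{YM} becomes
\begin{equation}\label{red}
f_n^2v_t=v_{ss}+2v(1-v^2),
\end{equation}
with $v=-1$ at both poles.

Our initial datum $v_0$ will take values in $[-1,2]$ and equal $2$ on $[-1,1]$. The maximum principle then gives $-1\le v\le2$, and so $f_n^2v_t\ge v_{ss}-12$. Comparison with $2-3s^2-Ct$ on $[-1,1]$ provides $t_*\in(0,1]$, independent of $v_0$ and $n$, such that
\begin{equation}\label{bd}
v(0,t)\ge\tfrac32\qquad(0\le t\le t_*).
\end{equation}

\subsection{The subsolution}
For a small $c_0\in(0,1]$ and large $n$, put
\[
\xi(t)=\max\big\{s_n,\,-1/(c_0(t_*-t))\big\}.
\]
Then $s_n\le\xi\le-1$, $0\le-\xi'\le c_0\xi^2$, and $\xi(t_*)=s_n$. With $\eps=1/32$ and $\mu=1/24$, define for $s\le0$
\[
w=\tanh(s-\xi)+\eta,\qquad\eta=\eps\big(e^{2s}+e^{3s}-\mu e^{2\xi}\big),
\]
and let $Q=\cosh^{-2}(s-\xi)\le4e^{-2|s-\xi|}$. The hyperbolic tangent is a stationary solution of~\eqref{red}, and $|\eta|\le1$. Therefore
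\begin{align*}
w_{ss}+2w(1-w^2)&\ge\eta_{ss}+(6Q-4)\eta-8\eta^2\\
&\ge\eps\big(5e^{3s}+4\mu e^{2\xi}+6Qe^{2s}-6Q\mu e^{2\xi}\big)-8\eta^2 .
\end{align*}
If $e^{2(s-\xi)}\ge2\mu$, then $6Q\mu e^{2\xi}\le3Qe^{2s}$. Otherwise $Q\le8\mu$, and $6Q\mu e^{2\xi}\le2\mu e^{2\xi}$. Moreover, $8\eta^2\le\eps(e^{3s}+\mu e^{2\xi})$. Altogether,
\begin{equation}\label{rhs}
w_{ss}+2w(1-w^2)\ge\eps\big(4e^{3s}+\mu e^{2\xi}+3Qe^{2s}\big).
\end{equation}

On the other hand, $f_n^2w_t\le c_0f_n^2\xi^2(Q+e^{2\xi})$. For $s\le\xi/2$, estimate~\eqref{f} bounds this by $Cc_0(Qe^{2s}+e^{2\xi})$. For $\xi/2\le s\le0$, it gives the bound $Cc_0\xi^2e^{2\xi}\le Cc_0e^{3s}$. In view of~\eqref{rhs}, we can fix $c_0$, independently of $n$, so that $w$ is a subsolution of~\eqref{red} on $\{s\le0\}\times[0,t_*]$.

For large $n$, the function $w(\cdot,0)$ does not depend on $n$. It is less than $-1$ on some half-line $s\le s_*$, where $s_*\le-1$. Choose a smooth $v_0$ with values in $[-1,2]$ which equals $2$ on $[s_*,1]$ and $-1$ near both poles. For large $n$ this defines one and the same smooth connection $A_0$.

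We now have $w\le v$ at $t=0$, and at $s=0$ by~\eqref{bd}. For each fixed $n$, we also have $w<-1\le v$ for all sufficiently negative $s$. The comparison principle gives $v(s_n,t_*)\ge w(s_n,t_*)>0$. Consequently, at time $t_*$,
\[
\int_{-\infty}^{s_n}\big(v_s^2+(1-v^2)^2\big)\,ds\ge2\int_{-1}^0(1-y^2)\,dy=\tfrac43 .
\]
Up to a constant factor, the left-hand side is the energy in $B_{1/n}(x)$.\qed

\section{Concluding remarks}\label{end}

For a smooth metric, Theorem~\ref{main} extends the class of data in~\cite{Gr}. No convexity is needed, and small data in $(L^2,V)_{1/2,\infty}$ are allowed. The smooth theory gives more regularity, such as boundedness of the curvature, which is false in our setting. We do not treat distributional data like the random fields of Cao and Chatterjee~\cite{CC}.

The regularity that remains is enough for the Wilson loops considered in~\cite{CG}. For $t>0$, the Morrey estimate in Theorem~\ref{main} and Step~1 in the proof of Proposition~\ref{split} show that the local Coulomb gauges $\sA$ are bounded and that $d\sA$ obeys a Morrey bound with exponent $\alpha$. By~\eqref{hodge}, they are H\"older continuous up to the boundary. Traces of holonomies along Lipschitz loops are thus well defined.

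We have worked on the product bundle, and we have not proved convergence at infinite time under the Dirichlet condition. We also do not know whether uniqueness persists for weak solutions which are not assumed to satisfy $(F_A)'\in L^2_{\mathrm{loc}}((0,\infty);L^2)$.

\end{document}
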